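\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\H{{\mathbf{H}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\T{{\mathbf{T}}}
\newcommand\E{{\mathrm{E}}}
\newcommand\K{{\mathcal{K}}}
\newcommand\Gram{{\operatorname{Gram}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Energy{{\dot{\mathcal{H}}^1}}
\newcommand\loc{{\operatorname{loc}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{claim}[subsection]{Claim}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Travelling and self-similar wave maps]{Absence of travelling or self-similar wave maps in the energy class via a scalar inequality}
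\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that an energy class wave map from $\R^{1+2}$ to hyperbolic space $\H^m$ is constant if it is self-similar or travels slower than light. A convex function on the target turns the solution into a scalar function $u$ with $\Box u \geq 0$, and one integration by parts shows that $\Box u = 0$. The proof uses no heat flow, gauge, conformal transformation or regularity theory for harmonic maps. We also give short proofs of the two companion theorems, on the existence and non-degeneracy of the energy space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The energy space}

In \cite{tao4}, Tao excluded travelling and self-similar solutions from the energy class, as one step in his proof of global regularity for two-dimensional wave maps into hyperbolic space (see \cite{tao3}). The purpose of this paper is to prove the same theorem by elementary means. We begin with the definitions needed to state it.

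Let $m \geq 1$, write $\langle \cdot,\cdot \rangle$ for the Minkowski form on $\R^{1+m}$, and realise hyperbolic space as
$$ \H := \{ p \in \R^{1+m}: \langle p,p \rangle = -1,\ p^0 > 0 \}, \qquad \cosh \dist(p,q) = -\langle p,q \rangle. $$
By $SO(m,1)$ we mean the group of orientation-preserving isometries of $\H$. The space $\S$ of \emph{classical data} consists of the pairs $\Phi = (\phi_0,\phi_1)$ in which $\phi_0: \R^2 \to \H$ is a constant plus a Schwartz function, and $\phi_1$ is a Schwartz vector field tangent to $\H$ along $\phi_0$. It carries the Schwartz topology. The group $SO(m,1)$ acts on $\S$, as do the spatial translations, the time reversal $\phi_1 \mapsto -\phi_1$, and the dilations $\Phi \mapsto (\phi_0(\cdot/\lambda), \lambda^{-1}\phi_1(\cdot/\lambda))$.

Greek indices run over $0,1,2$ and are raised with the metric $g = -dt^2 + dx_1^2 + dx_2^2$. Setting $\partial_0 \phi_0 := \phi_1$, one has the \emph{Gram matrix} and the \emph{stress-energy tensor}
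$$ \Gram_{\alpha\beta} := \langle \partial_\alpha \phi_0, \partial_\beta \phi_0 \rangle, \qquad \T_{\alpha\beta} := \Gram_{\alpha\beta} - \tfrac12 g_{\alpha\beta} \tr \Gram, $$
where $\tr G := g^{\alpha\beta} G_{\alpha\beta}$. The \emph{energy} is
$$ \E(\Phi) := \int_{\R^2} \T_{00}\ dx, \qquad \T_{00} = \tfrac12 (\Gram_{00} + \Gram_{11} + \Gram_{22}). $$

\begin{definition}[Energy space]\label{space-def}
An \emph{energy space} is a metric space $\Energy$, together with a map $\iota: \S \to \Energy$ with dense image, such that $\iota(\Phi) \mapsto \Gram(\Phi)$ is well defined and extends to a continuous map from $\Energy$ to $L^1(\R^2)$.
\end{definition}

The tensor $\T$ and the energy $\E$ are then defined on all of $\Energy$. The example built in \cite{tao4} from the harmonic map heat flow will be called the \emph{caloric energy space}. Our main argument works in every energy space.

\subsection{Wave maps}

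A \emph{classical wave map} on a time interval $I$ is a smooth map $\phi: I \times \R^2 \to \H$, equal to a constant plus a function Schwartz in space, which solves
\begin{equation}\label{wm}
\Box \phi = \langle \partial^\alpha \phi, \partial_\alpha \phi \rangle \phi, \qquad \Box := -\partial_t^2 + \Delta.
\end{equation}
We write $\phi[t] := (\phi(t), \partial_t \phi(t))$. Rough solutions are defined through the following statement, which is a hypothesis\footnote{The hypothesis in \cite{tao4} also contains a maximality assertion, which we do not need. For the caloric energy space the claim is proved in \cite{tao5}.} of the main theorem both in \cite{tao4} and here.

\begin{claim}[Local well-posedness]\label{lwp}
To each $t_0 \in \R$ and $\Phi \in \Energy$ there correspond an open interval $I \ni t_0$ and a continuous map $t \mapsto \phi[t]$ from $I$ to $\Energy$, called the \emph{maximal Cauchy development} of $\Phi$, with the following properties.
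\begin{itemize}
\item[(i)] If $\Phi = \iota(\tilde \Phi)$ with $\tilde \Phi \in \S$, then $\phi[t] = \iota(\tilde \phi[t])$ for a classical wave map $\tilde \phi$ on $I$ with $\tilde \phi[t_0] = \tilde \Phi$.
\item[(ii)] If $\Phi^{(n)} \to \Phi$ in $\Energy$ and $K \subset I$ is a compact interval, then the developments of the $\Phi^{(n)}$ are defined on $K$ for large $n$, and converge to $\phi$ uniformly on $K$.
\end{itemize}
\end{claim}

An \emph{energy class solution} is the restriction of such a development to an interval. It is only a curve in a metric space, so its symmetries have to be expressed through the positive semi-definite tensor
$$ G(t,x) := \Gram(\phi[t])(x). $$
For a vector field $X$ we write $G(X,X) := G_{\alpha\beta} X^\alpha X^\beta$; this is the meaning of $|X\phi|^2$.

\begin{definition}[Travelling and self-similar solutions]\label{sym-def}
An energy class solution is \emph{travelling} with velocity $v \in \R^2$ if $G(X,X) = 0$ almost everywhere for $X = \partial_t + v \cdot \partial_x$. It is \emph{self-similar} if $G(X,X) = 0$ almost everywhere for $X = t\partial_t + x \cdot \partial_x$, and $\T$ vanishes for $|x| > |t|$.
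\end{definition}

We can now state the main theorem of \cite{tao4}.

\begin{theorem}[No travelling or self-similar solutions]\label{main}
Let $\Energy$ be an energy space for which Claim \ref{lwp} holds.
\begin{itemize}
\item[(i)] An energy class solution $\phi: \R \to \Energy$ which is travelling with a velocity $|v| < 1$ has zero energy.
\item[(ii)] A self-similar energy class solution $\phi: (-\infty,0) \to \Energy$ has zero energy.
\end{itemize}
\end{theorem}

The proof follows the scalar function $u = \log \cosh \dist(\phi,p)$. Its first derivatives are bounded above, and its d'Alembertian is bounded below, in terms of $u$ and the Gram matrix alone. These bounds therefore survive the passage to the energy class, and give $\Box u \geq e^{-2u} \tr G \geq 0$ wherever $X$ is timelike. It remains to see that $\Box u = 0$, and this is a linear problem. In case (i) it is the Liouville theorem for subharmonic functions of finite energy on the plane. In case (ii) we test $\Box u$ against a bump function of $t^2 - |x|^2$. Such a function lives on a shell whose time slices have bounded area, and by self-similarity the energy of $u$ in these slices tends to zero as $t \to -\infty$.

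\begin{remark}[Earlier proofs]
For smooth solutions the theorem is classical; part (ii) is in Shatah and Struwe \cite{shatah-struwe}, and rests on Lemaire's uniqueness theorem \cite{lemaire} for harmonic maps on a disk. The energy class proof in \cite[Sections 7--10]{tao4} regularises the solution by the heat flow and estimates the resulting error in the wave map equation. It then applies nonlinear Poincar\'e inequalities for almost harmonic maps, together with a Hopf differential argument near the light cone.

The shortest earlier treatment of finite energy self-similar maps that we know of is due to Sterbenz and Tataru \cite[Theorem 4.1]{st}. They combine a weighted energy estimate on hyperboloids and a conformal map to the disk with Qing's boundary regularity theorem \cite{qing} and Lemaire's theorem. To obtain Theorem \ref{main} in this way one must in addition realise the abstract solution as a map into a compact quotient of $\H$, prove that this map is regular inside the cone, and check that no energy was lost in forming it. For $m=2$, Krieger and Schlag \cite[Section 10]{ks} also pass to maps into a compact surface. None of these steps is needed below. On the other hand, the theorem of \cite{st} covers all compact targets, whereas we rely on the convexity of $\H$.
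\end{remark}

\begin{remark}[Sources of the method]
Composing a harmonic map with a convex function to get a subharmonic one is an old device. See Gordon \cite{gordon}, and \cite{schoen-yau}, \cite{ctw} for maps of finite energy on non-compact domains. The cutoff argument in Section \ref{travel-sec} is equally standard. What we add is the observation that the device passes to the limit under mere $L^1$ convergence of Gram matrices (Proposition \ref{scalar}), and the test function argument at the light cone (Lemma \ref{cone}).
\end{remark}

\subsection{Existence and non-degeneracy of energy spaces}

The other two theorems of \cite{tao4} concern the space $\Energy$ itself. Call an energy space \emph{non-degenerate} if, for every unit vector $v \in \R^2$, each $\Phi \in \Energy$ with
\begin{equation}\label{degenerate}
|\phi_1 + v \cdot \partial_x \phi_0|^2 = |v^\perp \cdot \partial_x \phi_0|^2 = 0
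\end{equation}
has zero energy. Here $v^\perp := (-v_2,v_1)$, and both expressions are defined through $\Gram(\Phi)$. The two theorems may be stated together as follows.

\begin{theorem}[A non-degenerate energy space]\label{space}
There is a complete energy space $\Energy$, with $\iota$ continuous, such that:
\begin{itemize}
\item[(i)] $\iota(\Phi) = \iota(\Psi)$ if and only if $\Phi = U\Psi$ for some $U \in SO(m,1)$.
\item[(ii)] Translations, time reversal and dilations extend to a continuous isometric action on $\Energy$.
\item[(iii)] The only element of zero energy is the constant $\iota(p,0)$.
\item[(iv)] $\Energy$ is non-degenerate.
\end{itemize}
\end{theorem}

Our construction uses an equivariant embedding of $\H$ into a Hilbert space in place of the heat flow. We do not verify Claim \ref{lwp} for the resulting space, or compare it with the caloric one. Since the later papers of Tao's program work in the caloric space, we treat that space directly as well.

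\begin{proposition}[The caloric energy space]\label{caloric}
The caloric energy space satisfies Definition \ref{space-def}, and has properties (iii) and (iv) of Theorem \ref{space}.
\end{proposition}

Thus Theorem \ref{main} applies in its original setting without any of the quantitative estimates of \cite{tao4}.

\subsection{Organisation of the paper}

Section \ref{notation-sec} contains a pointwise inequality for classical wave maps, and Section \ref{scalar-sec} carries it over to the energy class. The two parts of Theorem \ref{main} are deduced in Sections \ref{travel-sec} and \ref{self-sec}. These four sections form a complete proof of the main theorem, and use nothing deeper than the Poincar\'e inequality and Rellich's theorem. Sections \ref{space-sec} and \ref{caloric-sec}, which are independent of them and of each other, prove Theorem \ref{space} and Proposition \ref{caloric}.

\section{Notation and a basic estimate}\label{notation-sec}

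We write $A \lesssim B$ if $A \leq CB$ for a constant $C$, with subscripts for any parameters other than $m$ on which $C$ depends. The spaces $L^p_\loc$ and $H^1_\loc$ have their usual meanings. We fix a smooth cutoff $\zeta: \R \to [0,1]$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Recall that a non-negative distribution is a Radon measure.

Let $N \in \R^{1+2}$ be a unit timelike vector, so that $g(N,N) = -1$, and complete it to a Lorentz frame $N, Y_1, Y_2$. If $P$ is a positive semi-definite symmetric tensor, then
\begin{equation}\label{trace}
\tr P + 2P(N,N) = P(N,N) + P(Y_1,Y_1) + P(Y_2,Y_2) \geq 0,
\end{equation}
with equality only when $P = 0$.

The wave map equation and the curvature of the target enter the proof only through the next lemma.

\begin{lemma}[Convexity inequality]\label{convex}
Let $\phi$ be a classical wave map with Gram matrix $G$, let $p \in \H$, and set $u := \log \cosh \dist(\phi,p)$. Then for every vector $Y$ and every unit timelike vector $N$,
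\begin{align}
|Yu|^2 &\leq G(Y,Y), \label{first} \\
\Box u &\geq e^{-2u} \tr G - 2G(N,N). \label{second}
\end{align}
\end{lemma}

\begin{proof}
Put $c := e^u = -\langle \phi, p \rangle \geq 1$. The vector $p - c\phi$ is tangent to $\H$ at $\phi$ and has squared length $c^2 - 1$. Since $Yc = -\langle Y\phi, p - c\phi \rangle$, the Cauchy-Schwarz inequality gives
$$ |Yu|^2 \leq (1 - e^{-2u}) G(Y,Y). $$
This proves \eqref{first}, and shows that $P := (1 - e^{-2u}) G - du \otimes du$ satisfies $0 \leq P \leq G$. By \eqref{wm} we have $\Box c = c \tr G$, and so
$$ \Box u = \tr G - \partial^\alpha u\, \partial_\alpha u = e^{-2u} \tr G + \tr P. $$
Finally $\tr P \geq -2P(N,N) \geq -2G(N,N)$ by \eqref{trace}.
\end{proof}

\section{Reduction to a scalar inequality}\label{scalar-sec}

We now take limits in Lemma \ref{convex}. The approximating wave maps may drift to infinity in $\H$, which would make the weight $e^{-2u}$ useless, so the base point $p$ has to move with them.

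\begin{proposition}[Scalar reduction]\label{scalar}
Assume Claim \ref{lwp}. Let $\phi: I \to \Energy$ be an energy class solution on an open interval, with Gram matrix $G$. Let $X$ be a smooth vector field on $I \times \R^2$ with $G(X,X) = 0$ almost everywhere, and let $\Omega$ be the open set on which $X$ is timelike. Then there is a function $u \in H^1_\loc(I \times \R^2)$ such that
\begin{equation}\label{u-first}
Xu = 0, \qquad |\partial_{t,x} u|^2 \leq 2\T_{00}
\end{equation}
almost everywhere on $I \times \R^2$, and
\begin{equation}\label{u-second}
\Box u \geq e^{-2u} \tr G \geq 0
\end{equation}
in the sense of distributions on $\Omega$. If $\Box u = 0$ on $\Omega$, then $G = 0$ almost everywhere on $\Omega$.
\end{proposition}

\begin{proof}
Approximate the initial data of $\phi$ by classical data. Claim \ref{lwp} gives classical wave maps $\phi^{(n)}$ such that $\iota(\phi^{(n)}[t]) \to \phi[t]$ uniformly on each compact interval $K \subset I$. Since $\Gram$ is continuous and $\{ \phi[t]: t \in K \}$ is compact, their Gram matrices $G^{(n)}$ converge to $G$ in $C(K \to L^1(\R^2))$, and hence in $L^1(K \times \R^2)$.

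To choose the base points, fix a ball $B$ with closure in $I \times \R^2$, and put $h_n := (\sum_\alpha G^{(n)}_{\alpha\alpha})^{1/2}$. Integrating along line segments, we have
\begin{align*}
&\int_B \int_B \dist(\phi^{(n)}(z), \phi^{(n)}(z'))\ dz dz' \\
&\qquad \leq \diam(B) \int_0^1 \int_B \int_B h_n((1-\theta) z + \theta z')\ dz dz' d\theta
\leq 8 \diam(B) |B| \int_B h_n.
\end{align*}
In the last step we integrated first in whichever of $z, z'$ has coefficient at least $1/2$. The right-hand side is bounded in $n$. We can therefore pick $z'_n \in B$ so that, with $p_n := \phi^{(n)}(z'_n)$, the functions $\dist(\phi^{(n)}, p_n)$ are bounded in $L^1(B)$.

Set $u_n := \log \cosh \dist(\phi^{(n)}, p_n)$. As $0 \leq \log \cosh r \leq r$, the $u_n$ are bounded in $L^1(B)$. By \eqref{first} their gradients are bounded in $L^2_\loc$, so the Poincar\'e inequality bounds them in $H^1_\loc(I \times \R^2)$. By Rellich's theorem, a subsequence converges weakly in $H^1_\loc$ and almost everywhere to some $u$. From \eqref{first} and the weak lower semicontinuity of the $L^2$ norm on each ball, we get $|Yu|^2 \leq G(Y,Y)$ almost everywhere for each smooth vector field $Y$. This gives \eqref{u-first}.

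On $\Omega$ we apply \eqref{second} with $N := X/\sqrt{-g(X,X)}$:
$$ \Box u_n \geq e^{-2u_n} \tr G^{(n)} - 2G^{(n)}(N,N). $$
The left-hand side tends to $\Box u$ as a distribution. Since $0 < e^{-2u_n} \leq 1$ and $G(N,N) = 0$, dominated convergence shows that the right-hand side tends to $e^{-2u} \tr G$ in $L^1_\loc(\Omega)$. By \eqref{trace} we have $\tr G \geq 0$ on $\Omega$, with equality only where $G = 0$. This proves \eqref{u-second}. It also proves the last assertion, because $u$ is finite almost everywhere.
\end{proof}

\section{Travelling wave maps are constant}\label{travel-sec}

We now prove Theorem \ref{main}(i). Since $|v| < 1$, the field $X = \partial_t + v \cdot \partial_x$ is timelike everywhere. Let $u$ be given by Proposition \ref{scalar}. By \eqref{u-first} we have $u(t,x) = f(x - vt)$ for some $f \in H^1_\loc(\R^2)$ with $\nabla f \in L^2(\R^2)$. Thus $\Box u = \mu(x - vt)$, where
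$$ \mu := \Delta f - (v \cdot \nabla)^2 f, $$
and $\mu$ is a non-negative measure by \eqref{u-second}. Integrating by parts once and using Cauchy-Schwarz, we obtain
$$ \int_{\R^2} \zeta(|y|/R)\ d\mu(y) \lesssim \frac1R \int_{R \leq |y| \leq 2R} |\nabla f|\ dy \lesssim \Big( \int_{|y| \geq R} |\nabla f|^2\ dy \Big)^{1/2}. $$
Letting $R \to \infty$ gives $\mu = 0$. Hence $G = 0$ almost everywhere by Proposition \ref{scalar}. As $\E(\phi[t])$ is continuous in $t$, it vanishes for every $t$. This proves Theorem \ref{main}(i).

\section{Self-similar wave maps are constant}\label{self-sec}

In $(-\infty,0) \times \R^2$, the scaling field $X = t\partial_t + x \cdot \partial_x$ is timelike on the open cone
$$ \Omega := \{ (t,x): |x| < -t \}. $$
The linear fact that we need is the following.

\begin{lemma}[Liouville theorem in the cone]\label{cone}
Suppose that $u \in H^1_\loc((-\infty,0) \times \R^2)$ satisfies $Xu = 0$, and that $\Box u \geq 0$ on $\Omega$. Then $\Box u = 0$ on $\Omega$.
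\end{lemma}

\begin{proof}
Since $Xu = 0$, we have $u(t,x) = f(y)$, where $y := x/|t|$ and $f \in H^1_\loc(\R^2)$. In particular $\partial_t u = |t|^{-1} y \cdot \nabla f(y)$.

Let $\mu$ be the measure $\Box u$ on $\Omega$. Take $M > 0$ and a smooth function $a: \R \to [0,1]$ with compact support in $(0,M)$. For $R > 0$, the function
$$ \chi_R(t,x) := a(t^2 - |x|^2) \zeta(t/R), \qquad t < 0, $$
has compact support in $\Omega$. When we integrate by parts, the derivative of $a$ contributes nothing, because
$$ \partial^\alpha (t^2 - |x|^2)\, \partial_\alpha u = -2Xu = 0. $$
Therefore
\begin{equation}\label{parts}
\int_\Omega \chi_R\ d\mu = \frac1R \int_{-2R}^{-R} \zeta'(t/R) \int_{\R^2} a(t^2 - |x|^2)\, \partial_t u\ dx dt.
\end{equation}
The inner integrand is supported in the set $\Sigma_t := \{ x: t^2 - M \leq |x|^2 \leq t^2 \}$, whose area is at most $\pi M$. Changing variables gives
$$ \int_{\Sigma_t} |\partial_t u|^2\ dx = \int_{1 - M/t^2 \leq |y|^2 \leq 1} |y \cdot \nabla f|^2\ dy. $$
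Applying Cauchy-Schwarz in \eqref{parts}, we conclude that
$$ \int_\Omega \chi_R\ d\mu \lesssim M^{1/2} \Big( \int_{1 - M/R^2 \leq |y|^2 \leq 1} |\nabla f|^2\ dy \Big)^{1/2}. $$
The right-hand side tends to zero as $R \to \infty$, since $\nabla f$ is square-integrable on the unit disk. By Fatou's lemma, $\int_\Omega a(t^2 - |x|^2)\ d\mu = 0$. As $M$ and $a$ were arbitrary, $\mu = 0$.
\end{proof}

Now let $\phi$ be a self-similar energy class solution. Lemma \ref{cone} applies to the function $u$ from Proposition \ref{scalar}, and so $G = 0$ almost everywhere on $\Omega$. Outside the cone, $\T_{00}$ vanishes by Definition \ref{sym-def}. Hence $\E(\phi[t]) = 0$ for almost every $t$, and by continuity for every $t$. This completes the proof of Theorem \ref{main}.

\begin{remark}
Lemma \ref{cone} needs the energy to be finite up to the light cone. For $f(y) = -(1 - |y|^2)^{1/2}$ one has $\Box u = 2t^{-2}(1 - |y|^2)^{1/2} > 0$ on $\Omega$, and $\int_{|y|<1} |\nabla f|^2$ diverges only logarithmically.
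\end{remark}

\section{Proof of Theorem \ref{space}}\label{space-sec}

\subsection{An equivariant embedding}

We place $\H$ inside a Hilbert space on which $SO(m,1)$ acts by linear isometries, so that derivatives of different maps can be subtracted. Equivariant maps into $L^2$ spaces are a familiar tool in geometry; see for instance Besson, Courtois and Gallot \cite{bcg}.

Let $k: \R \to \R$ be smooth, with $k' < 0$ on $[1,2)$ and $k = 0$ on $[2,\infty)$. Define a smooth map $\Theta: \H \to L^2(\H)$ by $\Theta(p)(q) := k(-\langle p,q \rangle)$. It commutes with the natural actions of $SO(m,1)$, and
\begin{equation}\label{dtheta}
d\Theta_p(\xi)(q) = -k'(-\langle p,q \rangle) \langle \xi,q \rangle, \qquad \xi \in T_p \H.
\end{equation}
By symmetry, the norm of \eqref{dtheta} is a fixed positive multiple of $|\xi|$. After rescaling $k$, each $d\Theta_p$ is thus a linear isometry. For $\xi \neq 0$ the support of \eqref{dtheta} is exactly the ball $\{ q: -\langle p,q \rangle \leq 2 \}$, whose centre is $p$. Consequently a non-zero $d\Theta_p(\xi)$ determines both $p$ and $\xi$.

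\subsection{Construction of the space}

Let $\K := L^2(\R^2 \to L^2(\H))^3$. For $\Phi, \Psi \in \S$ put
$$ J\Phi := \big( d\Theta_{\phi_0}(\partial_\alpha \phi_0) \big)_{\alpha = 0,1,2} \in \K, \qquad \rho(\Phi,\Psi) := \inf_{U \in SO(m,1)} \| J\Phi - UJ\Psi \|_{\K}. $$
Since $SO(m,1)$ acts isometrically on $\K$, this is a pseudometric on $\S$. We let $\Energy$ be the completion of the associated metric space, and $\iota$ the natural map. If data converge in $\S$, then the $\phi_0$ converge uniformly and the $\partial_\alpha \phi_0$ converge in $L^2(\R^2 \to \R^{1+m})$. Hence $J$ and $\iota$ are continuous by \eqref{dtheta}.

At each $x$, the entry $\Gram(\Phi)_{\alpha\beta}$ is the inner product of $(J\Phi)_\alpha$ and $(J\Phi)_\beta$ in $L^2(\H)$. It follows that
\begin{gather*}
2\E(\Phi) = \| J\Phi \|_{\K}^2 = \rho(\Phi, (p,0))^2, \\
\| \Gram(\Phi) - \Gram(\Psi) \|_{L^1} \lesssim ( \| J\Phi \|_{\K} + \| J\Psi \|_{\K} ) \rho(\Phi,\Psi).
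\end{gather*}
So $\Gram$ is Lipschitz on bounded sets, and $\Energy$ is an energy space. The first identity extends to $\Energy$ by continuity and gives (iii). The map $J$ intertwines translations, time reversal and dilations with a strongly continuous isometric action on $\K$ which commutes with $SO(m,1)$. This gives (ii).

\subsection{Separation of orbits}

We turn to (i). Since $J(U\Psi) = UJ\Psi$, we have $\rho(U\Psi,\Psi) = 0$. Conversely, suppose that $U_n J\Psi \to J\Phi$. If $J\Phi = 0$, both data are constant and lie in the same orbit, so assume that $J\Phi \neq 0$.

If $U_n$ left every compact subset of $SO(m,1)$, it would eventually move any given compact subset of $\H$ off any other. Approximating by functions with compact support in $\H$, we would find that $U_n J\Psi$ tends weakly to zero, a contradiction. So a subsequence of $U_n$ converges to some $U$, and $J\Phi = J\Phi'$ for $\Phi' := U\Psi$. By the observation following \eqref{dtheta}, we have $\partial_\alpha \phi_0 = \partial_\alpha \phi'_0$ in $\R^{1+m}$ for all $x$ and $\alpha$, and $\phi_0 = \phi'_0$ at any point where $J\Phi \neq 0$. Thus $\Phi = \Phi'$.

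\subsection{Non-degeneracy}

Let $\Phi \in \Energy$ obey \eqref{degenerate}. Choose classical data with $\iota(\Phi^{(n)}) \to \Phi$ and $\rho(\Phi^{(n)}, \Phi^{(n+1)}) < 2^{-n}$. After applying elements of $SO(m,1)$ to them one at a time, we may assume that $J\Phi^{(n)}$ converges in $\K$ to some $(F_0,F_1,F_2)$. The inner products of the $F_\alpha$ then give $\Gram(\Phi)$.

Write $F := (F_1,F_2)$. Being a limit of the gradients $\partial_x (\Theta \circ \phi_0^{(n)})$, this field is curl-free. By \eqref{degenerate} we have $v^\perp \cdot F = 0$ and $F_0 = -v \cdot F$, and so
$$ (v^\perp \cdot \partial_x)(v \cdot F) = (v \cdot \partial_x)(v^\perp \cdot F) = 0. $$
A square-integrable function on $\R^2$ which is constant in one direction vanishes. Hence $F = 0$ and $F_0 = 0$. This proves (iv), and with it Theorem \ref{space}.

\section{Proof of Proposition \ref{caloric}}\label{caloric-sec}

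\subsection{Definition of the space}

We first recall the objects from which the caloric energy space is defined \cite[Sections 3 and 5]{tao4}. Given $\Phi \in \S$, one extends $\phi_0$ to $s \in \R^+ = [0,\infty)$ by the harmonic map heat flow of Eells and Sampson \cite{eells}. A \emph{caloric gauge} \cite{forges} is an orthonormal frame along this flow which is parallel in $s$ and tends to a constant frame as $s \to \infty$. It is unique up to a constant element of $SO(m)$.

Let $\psi_0$, $\psi_x = (\psi_1,\psi_2)$ and $\psi_s$ be the $\R^m$-valued components of $\phi_1$, $\partial_x \phi_0$ and $\partial_s \phi_0$ in this frame, and let $D_i = \partial_i + A_i$ be the connection, with $A_i$ antisymmetric. These fields are smooth. Locally uniformly in $s$, the fields $\psi_x, \psi_s$ are Schwartz in $x$ and $A_x$ is bounded with all its derivatives. Also $A_x \to 0$ as $s \to \infty$. With $a \wedge b := ab^T - ba^T$, and repeated Roman indices summed over $1,2$, one has
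\begin{equation}\label{structure}
\begin{gathered}
\psi_s = D_i \psi_i, \qquad D_1 \psi_2 = D_2 \psi_1, \qquad [D_1,D_2] = -\psi_1 \wedge \psi_2, \\
\partial_s \psi_i = D_i \psi_s, \qquad \partial_s A_i = -\psi_s \wedge \psi_i.
\end{gathered}
\end{equation}
One defines $\iota(\Phi)$ to be the $SO(m)$-orbit of $(\psi_s,\psi_0)$ in $L^2(\R^+ \times \R^2) \times L^2(\R^2)$, and $\Energy$ to be the closure of $\iota(\S)$ in the space of orbits. We take from \cite{tao4} only this definition.

\subsection{Energy estimates}

Let $\varphi$ be one of $\psi_1, \psi_2, \psi_s$. By \eqref{structure}, it solves $\partial_s \varphi = D_i D_i \varphi - (\varphi \wedge \psi_i) \psi_i$. Since $\varphi \cdot (\varphi \wedge \psi_i) \psi_i \geq 0$ and $|\partial_x |\varphi|| \leq |D_x \varphi|$, we obtain the Bochner inequalities
$$ (\partial_s - \Delta) |\varphi|^2 \leq -2|D_x \varphi|^2, \qquad (\partial_s - \Delta) |\varphi| \leq 0. $$
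We integrate the first, and use the second to compare $|\varphi|$ with a solution of the heat equation. This shows that $\| \varphi(s) \|_{L^2_x}$ decreases to zero, and that
\begin{equation}\label{bochner}
\int_s^\infty \| D_x \varphi \|_{L^2_x}^2\ d\sigma \leq \| \varphi(s) \|_{L^2_x}^2, \qquad
\| \varphi(s) \|_{L^\infty_x} \lesssim s^{-1/2} \| \varphi(s/2) \|_{L^2_x}.
\end{equation}

Next, take a second flow, marked by primes, and write $\delta \psi_i := \psi_i - \psi'_i$ and so on. Then
$$ D_i \delta\psi_i = \delta\psi_s - (\delta A_i) \psi'_i, \qquad D'_i \delta\psi_i = \delta\psi_s - (\delta A_i) \psi_i. $$
Pairing the equation $\partial_s \delta\psi_i = D_i \psi_s - D'_i \psi'_s$ with $\delta\psi_i$ and integrating by parts, we arrive at the identity
\begin{equation}\label{difference}
\frac12 \| \delta\psi_x(0) \|_{L^2_x}^2 = \int_0^\infty \!\! \int_{\R^2} |\delta\psi_s|^2 - \psi_s \cdot (\delta A_i) \psi'_i + \psi'_s \cdot (\delta A_i) \psi_i\ dx ds.
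\end{equation}
When the second flow is constant, this is the energy identity
\begin{equation}\label{energy}
\frac12 \| \psi_x(0) \|_{L^2_x}^2 = \int_0^\infty b(s)^2\ ds, \qquad b(s) := \| \psi_s(s) \|_{L^2_x}.
\end{equation}

Suppose now that $\E(\Phi) \leq E$. Since $b$ is non-increasing, \eqref{bochner} and \eqref{energy} give
\begin{equation}\label{psi-bounds}
\begin{gathered}
b(s) + \| \psi_x(s) \|_{L^\infty_x} \lesssim_E s^{-1/2}, \\
\| \psi_s(s) \|_{L^\infty_x} \lesssim s^{-1/2} b(s/2) \lesssim s^{-1} \| b \|_{L^2(s/4,\infty)}.
\end{gathered}
\end{equation}
Integrating the last equation of \eqref{structure} from $s = \infty$, we get $\| A_x(s) \|_{L^\infty_x} \lesssim_E \int_s^\infty b(\sigma/2) \frac{d\sigma}{\sigma}$. The Cauchy-Schwarz and Hardy inequalities then yield
\begin{equation}\label{a-bounds}
\| A_x(s) \|_{L^\infty_x} \lesssim_E s^{-1/2}, \qquad \| A_x \|_{L^2_s L^\infty_x} \lesssim_E 1.
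\end{equation}

\subsection{Convergence of the Gram matrix}

Let $\Phi^{(n)}$ be classical data with $\iota(\Phi^{(n)})$ convergent to some $\Phi \in \Energy$. After rotating the frames, $(\psi_s^{(n)}, \psi_0^{(n)})$ converges in $L^2$ to a limit $(\psi_s^{(\infty)}, \psi_0^{(\infty)})$. The energies are bounded, by \eqref{energy}.

We first show that on $(0,\infty) \times \R^2$ the fields $\psi_x^{(n)}$ converge strongly in $L^2_\loc$, and the $A_x^{(n)}$ weakly in $L^2_\loc$. We have $\partial_x \psi_x = D_x \psi_x - A_x \psi_x$ and $\partial_s \psi_x = D_x \psi_s$, so \eqref{bochner}, \eqref{psi-bounds} and \eqref{a-bounds} bound $\psi_x^{(n)}$ in $H^1_\loc$. Every subsequence therefore has a further subsequence converging in the stated sense. Any limit $(\psi_x^{(\infty)}, A_x^{(\infty)})$ is $O(s^{-1/2})$ and solves
$$ \partial_s \psi_i^{(\infty)} = \partial_i \psi_s^{(\infty)} + A_i^{(\infty)} \psi_s^{(\infty)}, \qquad \partial_s A_i^{(\infty)} = -\psi_s^{(\infty)} \wedge \psi_i^{(\infty)}. $$
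Thus, for almost every $x$, the difference $Z$ of two limits is locally Lipschitz in $s$, with $|\partial_s Z| \lesssim |\psi_s^{(\infty)}| |Z|$. By \eqref{psi-bounds}, $s \| \psi_s^{(\infty)}(s) \|_{L^\infty_x}$ is bounded and tends to zero as $s \to \infty$. For fixed $s$ and all $S \geq s$, Gronwall's inequality now gives
$$ |Z(s,x)| \leq C S^{1/4} |Z(S,x)| \leq C' S^{-1/4}, $$
with $C, C'$ independent of $S$. Hence $Z = 0$, and the whole sequence converges.

Apply \eqref{difference} to the flows with indices $n$ and $n'$, and let $n, n' \to \infty$. The products $(\delta A_i) \psi_i$ and $(\delta A_i) \psi'_i$ are bounded in $L^2(\R^+ \times \R^2)$, by \eqref{a-bounds} and the bound on $\psi_x$ in $L^\infty_s L^2_x$. They tend to zero as distributions by the previous paragraph, and so they tend to zero weakly in $L^2$. Since $\psi_s$ and $\psi'_s$ converge strongly to $\psi_s^{(\infty)}$, the right-hand side of \eqref{difference} tends to zero.

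Thus $\psi_x^{(n)}(0)$ is Cauchy in $L^2$, and $\Gram(\Phi^{(n)})_{\alpha\beta} = \psi_\alpha^{(n)} \cdot \psi_\beta^{(n)}|_{s=0}$ converges in $L^1$. This holds for every sequence of classical data that converges in $\Energy$, so $\Gram$ is well defined on $\iota(\S)$ and extends continuously. By \eqref{energy},
$$ \E(\Phi) = \| \psi_s^{(\infty)} \|_{L^2}^2 + \tfrac12 \| \psi_0^{(\infty)} \|_{L^2}^2, $$
which gives property (iii).

\subsection{Non-degeneracy}

Here we follow the idea of \cite[Section 6]{tao4}. Keep the notation above, suppose that $\Phi$ obeys \eqref{degenerate}, and rotate the coordinates so that $v = (1,0)$. Then $\psi_2^{(n)}(0)$ and $\psi_0^{(n)} + \psi_1^{(n)}(0)$ tend to zero in $L^2$. Since $\| \psi_2^{(n)}(s) \|_{L^2_x}$ is non-increasing, $\psi_2^{(\infty)} = 0$. By \eqref{structure} and \eqref{bochner},
$$ \partial_2 |\psi_1^{(n)}|^2 = 2\psi_1^{(n)} \cdot D_1^{(n)} \psi_2^{(n)} \to 0 \quad \hbox{in } L^1_\loc. $$
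So $|\psi_1^{(\infty)}|^2$ is independent of $x_2$. It is integrable in $x$ for almost every $s$, and therefore vanishes. Passing to the limit in $\psi_s = D_i \psi_i$ gives $\psi_s^{(\infty)} = 0$. By \eqref{energy}, $\psi_x^{(n)}(0) \to 0$ in $L^2$, and hence $\psi_0^{(\infty)} = 0$ as well. Thus $\E(\Phi) = 0$, and Proposition \ref{caloric} is proved.

\end{document}
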